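\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nb}{\overline{n}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{L\'evy processes conditioned to avoid zero:\\ the general case and the deterministic clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
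We consider an arbitrary real L\'evy process which hits points and is not compound Poisson. We prove that its renormalized zero resolvent $h$ exists, is invariant for the process killed at zero, and is given by a Fourier integral. This removes the integrability hypotheses of Pant\'i, Tsukada and Takeda--Yano. We then prove that $\PP_x(T_0>t)/n(\zeta>t)\to h(x)$ as $t\to\infty$, where $n$ is the excursion measure, without any assumption of regular variation. As a consequence, the process conditioned to avoid zero up to a deterministic time converges, except in one explicit transient situation, where we show that convergence can fail. The local time penalization theorem of Roynette, Vallois and Yor is also extended to all recurrent L\'evy processes of unbounded variation which hit points.
\end{abstract}

\section{Introduction}

Our goal is to condition a real L\'evy process $X$ to avoid zero, assuming only that zero is not polar and that $X$ is not compound Poisson. If zero is polar there is nothing to condition on. Compound Poisson processes belong to the theory of random walks and are not treated here. The problem has two parts. One has to find the relevant invariant function $h$ of the process killed at the hitting time $T_0$ of zero, and one has to show that the $h$-transform is the limit of the laws $\PP_x(\,\cdot\mid T_0>t)$ as $t\to\infty$.

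The function $h$ was obtained for symmetric processes by Salminen and Yor \cite{SY} and Yano \cite{Yano10}. For asymmetric processes it was obtained by Yano \cite{Yano13}, Pant\'i \cite{Panti} and Tsukada \cite{Tsukada}, together with a Fourier formula, under successively weaker conditions on the characteristic exponent $\psi$. The most general existence result that we know is due to Takeda and Yano \cite{TY}. It requires
\begin{equation}\tag{A}\label{A}
\int_0^\infty\frac{d\lambda}{|q+\psi(\lambda)|}<\infty,\qquad q>0,
\end{equation}
which is still the standing hypothesis in \cite{IR,Zhao}. Takeda and Yano leave open whether the Fourier formula holds under \eqref{A} when the variance is infinite \cite[Section 1.2]{TY}.

For the second part, the general results of \cite{Panti,TY} replace $t$ by a random time, such as an independent exponential time. The limit along deterministic times is known for symmetric stable processes \cite{YYY}, and the asymptotics of $\PP_x(T_0>t)$ are known under regular variation assumptions \cite{GR,GLM}. For general L\'evy processes the limit is stated as an open problem by Takeda \cite[Section 1.1]{Takeda}. We settle both questions, and we do so without \eqref{A}. In particular, we obtain the analogue for L\'evy processes of the ratio theorem of Kesten and Spitzer \cite{KS} for lattice random walks.

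Section 2 contains the notation and the statements. In Section 3 we estimate $1/\psi$ near zero and near infinity, construct $h$, and prove bounds with absolute constants for the excursion length and the local time. The main proofs are completed in Section 4. The two examples of Section 5 show that the mode of convergence in the Fourier formula cannot be improved, and that the exception in the conditioning theorem cannot be removed.

\section{Preliminaries and main results}
\subsection{Notation}

Let $X$ be the coordinate process on the space of c\`adl\`ag paths, $(\F_t)$ its right-continuous filtration and $\theta$ the shift. Under $\PP_x$ it is a L\'evy process started at $x$, and $\PP=\PP_0$. We have $\E(e^{i\lambda X_t})=e^{-t\psi(\lambda)}$, where for every $r>0$
\begin{equation}\label{LK}
\psi(\lambda)=-ib(r)\lambda+\frac{\sigma^2}{2}\lambda^2+\int_\R\big(1-e^{i\lambda x}+i\lambda x\one_{\{|x|\le r\}}\big)\Pi(dx).
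\end{equation}
We write $U_q$ for the resolvent, $T_x=\inf\{t\ge0:X_t=x\}$, and $P^0_tf(x)=\E_x(f(X_t),t<T_0)$. The symbol $\ee_q$ denotes an independent exponential time of parameter $q$, and $C$ a finite constant which may change from line to line. \textbf{Our only standing hypothesis is}
\begin{itemize}
\item[\textbf{H.}] The set $\{0\}$ is not polar, and $X$ is not a compound Poisson process.
\end{itemize}
We use the following classical description of these processes; see also \cite[Section II.5]{Bertoin} and \cite[Section 43]{Sato}.

\begin{theorem}[\cite{Kesten} and \cite{Bretagnolle}]\label{KB}
Hypothesis \textbf{H} is equivalent to $\int_\R\Re\frac1{1+\psi(\lambda)}\,d\lambda<\infty$. When it holds, $U_q(x,dy)=u_q(y-x)dy$ for $q>0$, where $u_q$ is bounded and can be chosen so that
\begin{equation}\label{hit}
\E_x(e^{-qT_0})=u_q(-x)/u_q(0),\qquad x\in\R.
\end{equation}
Moreover, one of the following two cases occurs.
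\begin{itemize}
\item[\rm(R)] $X$ has unbounded variation, $0$ is regular for itself, and $u_q$ is continuous.
\item[\rm(I)] $X$ has bounded variation and drift $d\ne0$, the first return time $T^+$ to $0$ is $\PP$-a.s.\ positive, and $u_q$ is continuous on $\R\setminus\{0\}$. If $d>0$, then $u_q(0+)=u_q(0)$ and $u_q(0-)=u_q(0)\E(e^{-qT^+})$. If $d<0$, the two sides are exchanged.
\end{itemize}
\end{theorem}

In case (R), put $\delta=0$, let $L$ be the local time at $0$, normalized as an occupation density, and let $n$ be the associated excursion measure. In case (I), put $\delta=1/|d|$ and $L_t=\delta\,\#\{s\in[0,t]:X_s=0\}$, and let $n$ be $1/\delta$ times the law under $\PP$ of $X$ killed at $T^+$. In this case the jump of $u_q$ at $0$ has size $\delta$; the proof of Lemma \ref{inversion} contains a verification. Hence in both cases, with $\zeta$ denoting the length of an excursion,
\begin{equation}\label{norm}
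\E_x\Big(\int_{[0,\infty)}e^{-qt}dL_t\Big)=u_q(-x),\qquad n(\zeta>\ee_q)=n(1-e^{-q\zeta})=\frac1{u_q(0)}.
\end{equation}
The measure $n$ is strongly Markovian with semigroup $P^0_t$. Splitting the path at $T_0$ and summing over the later excursions gives, for Borel $f\ge0$,
\begin{equation}\label{split}
U_1f(x)=\int_0^\infty e^{-s}P^0_sf(x)\,ds+u_1(-x)\int_0^\infty e^{-s}\,n(f(X_s),s<\zeta)\,ds.
\end{equation}
We put
\[
\nb(t)=n(\zeta>t),\qquad \kappa=n(\zeta=\infty)=\lim_{q\to0}1/u_q(0).
\]
The process is recurrent if and only if $\kappa=0$. Finally, as in \cite{Panti}, let
\begin{equation}\label{hq}
h_q(x)=u_q(0)-u_q(-x)=\frac{\PP_x(T_0>\ee_q)}{n(\zeta>\ee_q)},\qquad q>0,\ x\in\R.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Under \textbf{H}, the functions $h_q$ converge locally uniformly, as $q\to0$, to a function $h:\R\to[0,\infty)$ with the following properties.
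\begin{enumerate}
\item[(i)] We have $h(0)=0$ and
\begin{equation}\label{fourier}
h(x)=\frac\delta2+\frac1\pi\lim_{N\to\infty}\int_0^N\Re\Big(\frac{1-e^{i\lambda x}}{\psi(\lambda)}\Big)d\lambda,\qquad x\ne0,
\end{equation}
where the integral over $(0,N)$ converges absolutely.
\item[(ii)] The function $h$ is subadditive. It is continuous on $\R$ in case {\rm(R)}, and on $\R\setminus\{0\}$ in case {\rm(I)}.
\item[(iii)] For all $t>0$ and $x\in\R$, $P^0_th(x)=h(x)$ and $n(h(X_t),t<\zeta)=1$.
\item[(iv)] For all $x\in\R$,
\[
\lim_{t\to\infty}\frac{\PP_x(T_0>t)}{n(\zeta>t)}=h(x).
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Parts (i)--(iii) are the conclusions of the main theorem of Pant\'i \cite{Panti}. That theorem is restricted to case (R) and assumes that $1/(q+\Re\psi)$ and $\Re((1-e^{i\lambda})/\psi)$ are integrable. Tsukada \cite{Tsukada} proves \eqref{fourier} under \eqref{A} and the condition $\int_0^1|\Im(\lambda/\psi(\lambda))|d\lambda<\infty$. Lemma \ref{low} shows that the last condition always holds, which answers the question of Takeda and Yano.

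(ii) The integral in \eqref{fourier} converges absolutely on $(0,\infty)$ for all $x$ if and only if \eqref{A} holds. Sufficiency is clear. For necessity, $\Re(1/\psi)$ is integrable on $[1,\infty)$ by \eqref{tails} below. So absolute convergence implies that $\int_1^\infty|\sin\lambda x|\,|\Im(1/\psi)|d\lambda$ is bounded for $x$ in some set $F$ of finite positive measure. Integrating over $F$ and using $\int_F\sin^2(\lambda x)dx\to|F|/2$ gives \eqref{A}.
\end{remarks}

In the proof of (iv), the place of regular variation is taken by the next proposition. For Brownian motion the function $\sqrt q\,u_q(0)$ is constant, so the exponent $1/2$ is optimal.

\begin{proposition}\label{universal}
The function $q\mapsto\sqrt q\,u_q(0)$ is nondecreasing. Moreover, for $0<s\le t$,
\begin{equation}\label{doubling}
\frac18\le u_{1/t}(0)\,\nb(t)\le2,\qquad \nb(s)\le16\sqrt{t/s}\;\nb(t).
\end{equation}
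\end{proposition}

To define the conditioned process we need to know where $h$ vanishes. Under \eqref{A}, its zero set is known to be $\{0\}$ or a half-line \cite{Takeda,Zhao}, and $h$ is computed for spectrally negative processes in \cite{Panti}.

\begin{proposition}\label{zeros}
Let $x<0$. Then $h(x)=0$ if and only if $X$ has no positive jumps and either
\begin{enumerate}
\item[(a)] $\E(X_1)=0$ and $\E(X_1^2)=\infty$, or
\item[(b)] $\E(X_1)>0$.
\end{enumerate}
For $x>0$ the same holds with $-X$ in place of $X$.
\end{proposition}

\begin{definition}
For $s>0$ and $\Lambda\in\F_s$, let
\[
\PP^\updownarrow_x(\Lambda)=
\begin{cases}
h(x)^{-1}\,\E_x(\one_\Lambda h(X_s),s<T_0)&\text{if }h(x)>0,\\[2pt]
|x|^{-1}\,\E_x(\one_\Lambda|X_s|,s<T_0)&\text{if $x\ne0$, $h(x)=0$ and $X$ is recurrent},\\[2pt]
n(\one_\Lambda h(X_s),s<\zeta)&\text{if }x=0.
\end{cases}
\]
\end{definition}

The first and third lines are the $h$-transform considered in \cite{Yano10,Panti}. The second line is case (a) of Proposition \ref{zeros}, in which $|X_{s\wedge T_0}|$ is a $\PP_x$-martingale. Each line thus defines a consistent family of probability measures. Let $g_t=\sup\{v\le t:X_v=0\}$.

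\begin{theorem}\label{cond}
Fix $s>0$. As $t\to\infty$, the following limits hold uniformly in $\Lambda\in\F_s$.
\begin{enumerate}
\item[(i)] If $x\ne0$, and either $X$ is recurrent or $h(x)>0$, then
\[
\PP_x(\Lambda\mid T_0>t)\longrightarrow\PP^\updownarrow_x(\Lambda).
\]
\item[(ii)] Both $n(\Lambda\mid\zeta>t)$ and $\PP(X\circ\theta_{g_t}\in\Lambda,\ t-g_t>s)$ converge to $\PP^\updownarrow_0(\Lambda)$.
\end{enumerate}
\end{theorem}

The only situation left out is case (b) of Proposition \ref{zeros}, where $X$ drifts towards zero and cannot jump over it. There the conditioned laws need not be tight; see Example \ref{nontight}.

Conditioning on $\{T_0>t\}$ amounts to weighting the path by $\one_{\{L_t=0\}}$. Our last result treats general weights $f(L_t)$. It is due to Roynette, Vallois and Yor \cite{RVY} for Brownian motion, and was extended to symmetric stable processes by Yano, Yano and Yor \cite{YYY}. Takeda and Yano \cite{TY} proved versions with random clocks under \eqref{A}.

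\begin{theorem}\label{penal}
Suppose that $X$ is recurrent and that case {\rm(R)} holds. Let $f:[0,\infty)\to[0,\infty)$ be Borel and integrable, and let $x\in\R$. If $x\ne0$, suppose also that $f$ is bounded near $0$. Then, for every $s\ge0$,
\[
\lim_{t\to\infty}\frac{\E_x(f(L_t)\mid\F_s)}{n(\zeta>t)}=M^f_s:=h(X_s)f(L_s)+\int_{L_s}^\infty f(\ell)\,d\ell\qquad\text{in }L^1(\PP_x).
\]
In particular, if $M^f_0>0$, the measures $\frac{f(L_t)}{\E_xf(L_t)}\cdot\PP_x$ converge in total variation on $\F_s$ to $\frac{M^f_s}{M^f_0}\cdot\PP_x$.
\end{theorem}

\section{Preliminary results}
\subsection{Estimates for the characteristic exponent}

In general $|\psi|$ may come close to zero many times within one dyadic interval. We control this by a level set estimate of the kind used for concentration functions (compare \cite{Halasz}). For a function $\rho$ we write $\rho^*(N)=\max_{[0,N]}|\rho|$.

\begin{lemma}\label{level}
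Let $\rho:\R\to[0,\infty)$ be continuous, even and subadditive, with $\rho(0)=0$ and $\rho^*(N)>0$. For every interval $I$ of length $N$ and every $\eps>0$,
\begin{equation}\label{level1}
|\{\lambda\in I:\rho(\lambda)\le\eps\}|\le6N\eps/\rho^*(N).
\end{equation}
If $F\subset I$ is a Borel set on which $\rho\ge\eps_0>0$, then
\begin{equation}\label{level2}
\int_F\rho(\lambda)^{-2}d\lambda\le\frac{12N}{\eps_0\,\rho^*(N)}.
\end{equation}
\end{lemma}

\begin{proof}
Call $A$ the set in \eqref{level1}. For each integer $j$ with $0\le j\le\rho^*(N)/(3\eps)$, choose $\lambda_j\in[0,N]$ with $\rho(\lambda_j)=3j\eps$. On $\lambda_j+A$ we have $|\rho-3j\eps|\le\eps$, so these translates are disjoint. There are at least $\rho^*(N)/(3\eps)$ of them, and they lie in an interval of length $2N$. This proves \eqref{level1}. Then \eqref{level2} follows from $\int_F\rho^{-2}=\int_{\eps_0}^\infty2\eps^{-3}|F\cap\{\rho\le\eps\}|\,d\eps$.
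\end{proof}

The lemma applies to $\rho=|\psi|^{1/2}$, which is subadditive \cite[Section 7]{BF}. Since $1/(1+\psi)$ is the Fourier transform of $u_1$, we have $|\psi(\lambda)|\to\infty$ as $|\lambda|\to\infty$. By subadditivity it follows that $\psi(\lambda)\ne0$ for $\lambda\ne0$. The inequalities $|1+\psi|^{-2}\le\Re\frac1{1+\psi}$ and $|\frac1\psi-\frac1{1+\psi}|\le|\psi|^{-2}$, with Theorem \ref{KB}, give
\begin{equation}\label{tails}
\int_1^\infty\frac{d\lambda}{|\psi(\lambda)|^2}<\infty,\qquad\int_1^\infty\Re\frac1{\psi(\lambda)}\,d\lambda<\infty.
\end{equation}

For $r>0$ let $\Pib(r)=\Pi(|x|>r)$ and
\[
V(r)=\sigma^2+\int_{|x|\le r}x^2\,\Pi(dx),\qquad B(r)=r|b(r)|,\qquad E(r)=r^2\int_\R\Big(1\wedge\frac{|x|}r\Big)^3\Pi(dx),
\]
\[
D(r)=B(r)+E(r),\qquad W(r)=V(r)+r^2\Pib(r)+B(r).
\]
Thus $W(r)/r^2$ is Pruitt's function \cite{Pruitt}. We have $r^2\Pib\le E\le V+r^2\Pib$, and so $D\le W\le V+D$. From \eqref{LK},
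\begin{equation}\label{reim}
\Re\psi(\lambda)\ge\tfrac13\lambda^2V(r),\qquad|\Im\psi(\lambda)+b(r)\lambda|\le E(r)/r^2,\qquad0\le\lambda\le1/r.
\end{equation}
The mean of $\Re\psi$ over $[0,1/r]$ is $\frac{\sigma^2}{6r^2}+\int\big(1-\frac{\sin(x/r)}{x/r}\big)\Pi(dx)$, so $V(r)+r^2\Pib(r)\le Cr^2\psi^*(1/r)$. Combining this with \eqref{reim} at $\lambda=1/r$, we get
\begin{equation}\label{pruitt}
W(r)\le Cr^2\psi^*(1/r).
\end{equation}

\begin{lemma}\label{low}
The function $\lambda^2/|\psi(\lambda)|$ is bounded on $(0,1]$, and
\[
\int_0^1\lambda\,\Big|\Im\frac1{\psi(\lambda)}\Big|\,d\lambda<\infty.
\]
\end{lemma}

\begin{proof}
Both claims are clear for a pure drift. Otherwise $V(r_0)>0$ for some $r_0\ge1$, and the first claim follows from \eqref{reim}.

For the second claim we construct a function comparable to $W$ whose dyadic increments dominate $D$. Put
\[
\widetilde V(r)=\sigma^2+\int_\R\frac{x^2r^2}{(r+|x|)^2}\,\Pi(dx),\qquad Y(r)=60\widetilde V(r)+B(r).
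\]
Then $W\le Y\le60W$. With $y=|x|/r$, replacing $r$ by $2r$ increases the integrand by
\[
r^2\frac{y^3(4+3y)}{(2+y)^2(1+y)^2}\ge\frac{r^2}{12}(1\wedge y)^3.
\]
Hence $\widetilde V(2r)-\widetilde V(r)\ge E(r)/12$. Also $b(2r)-b(r)=\int_{r<|x|\le2r}x\,\Pi(dx)$, which gives $B(2r)\ge2B(r)-4E(r)$. Therefore
\begin{equation}\label{lyap}
Y(2r)\ge Y(r)+D(r).
\end{equation}

For $r=2^kr_0$, $k\ge0$, let $j(r)$ be the integral of $\lambda|\Im\psi|/|\psi|^2$ over $[1/(2r),1/r]$. On this interval \eqref{reim} gives $|\psi|\ge V(r)/(12r^2)$ and $|\Im\psi|\le D(r)/r^2$. We sum $j(r)$ over two kinds of scales.

If $D(r)\le V(r)$, then $Y(r)\le120V(r)$. Using \eqref{lyap} and $D\le Y$,
\[
j(r)\le\frac{72D(r)}{V(r)^2}\le C\frac{D(r)}{Y(r)^2}\le C\Big(\frac1{Y(r)}-\frac1{Y(2r)}\Big).
\]
These terms have a finite sum.

If $D(r)>V(r)$, then $Y(r)\le120D(r)$, so $Y(2r)\ge\frac{121}{120}Y(r)$. Thus $Y$ grows at least geometrically along the scales of this kind. By \eqref{level2} with $N=1/r$, and by \eqref{pruitt},
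\[
j(r)\le\frac1r\int_{1/(2r)}^{1/r}\frac{d\lambda}{|\psi(\lambda)|}\le\frac C{\sqrt{V(r)W(r)}}\le\frac C{\sqrt{V(r_0)Y(r)}}.
\]
These terms also have a finite sum.
\end{proof}

At infinity $1/\psi$ need not be integrable. The following weaker property will be enough.

\begin{lemma}\label{high}
In case {\rm(R)}, $\displaystyle\lim_{N\to\infty}\int_N^{2N}\frac{d\lambda}{|\psi(\lambda)|}=0$.
\end{lemma}

\begin{proof}
We first show that $\psi^*(N)/N\to\infty$. Take a smooth $f$ supported in $[-1,1]$ with $f(0)=1$, put $f_r=f(\cdot/r)$, and let $\mathcal A$ be the generator of $X$. Writing $\mathcal A$ with the truncation at $r$ used in \eqref{LK}, we obtain $\int\mathcal Af_r=0$ and
\[
\|\mathcal Af_r\|_1\le|b(r)|\,\|f'\|_1+\frac{V(r)}{2r}\|f''\|_1+2r\Pib(r)\|f\|_1\le C\frac{W(r)}r.
\]
Moreover $\int_{|y|>\eps}|\mathcal Af_r(y)|dy\le r\|f\|_1\Pib(\eps/2)$ when $r<\eps/2$. Since $f_r=U_1(f_r-\mathcal Af_r)$,
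\[
1=\int u_1f_r+\int(u_1(0)-u_1(y))\,\mathcal Af_r(y)\,dy\le o(1)+C\frac{W(r)}r\sup_{|y|\le\eps}|u_1(0)-u_1(y)|
\]
as $r\to0$, with $C$ independent of $\eps$. As $u_1$ is continuous, $W(r)/r\to\infty$. By \eqref{pruitt},
\[
K_N:=\inf_{M\ge N}\psi^*(M)/M\longrightarrow\infty.
\]

Now let $\rho=|\psi|^{1/2}$, $\lambda\in[N,2N]$ and $k=\rho^*(\lambda)/\rho(\lambda)\ge1$. Every point of $[0,k\lambda]$ has the form $j\lambda+\mu$ with an integer $0\le j\le k$ and $\mu\in[0,\lambda]$. Hence $\rho^*(k\lambda)\le k\rho(\lambda)+\rho^*(\lambda)=2\rho^*(\lambda)$. Squaring gives $K_Nk\lambda\le4\rho^*(\lambda)^2$, and so
\[
\rho(\lambda)\ge\frac{K_N\lambda}{4\rho^*(\lambda)}\ge\frac{K_NN}{4\rho^*(2N)}.
\]
By \eqref{level2} with $I=[0,2N]$, the integral in the statement is at most $96/K_N$.
\end{proof}

\subsection{The functions $h_q$ and $h$}

\begin{lemma}\label{inversion}
For $q>0$ and $x\in\R$,
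\[
u_q(-x)=\frac\delta2\one_{\{x=0\}}+\frac1\pi\lim_{N\to\infty}\int_0^N\Re\Big(\frac{e^{i\lambda x}}{q+\psi(\lambda)}\Big)d\lambda.
\]
\end{lemma}

\begin{proof}
Write $\widehat v(\lambda)=\int e^{i\lambda y}v(y)dy$, so that $\widehat{u_q}=1/(q+\psi)$. Suppose that $v$ is real, bounded, continuous and integrable, and that $\int_N^{2N}|\widehat v|\to0$. Then its partial Fourier integrals converge to $v$ at every point. Indeed, its Fej\'er means do, and the two differ by at most
\[
\frac1{\pi N}\int_0^N\lambda|\widehat v(\lambda)|d\lambda\le\sum_{j\ge0}2^{-j}\int_{2^{-j-1}N}^{2^{-j}N}|\widehat v(\lambda)|d\lambda\longrightarrow0.
\]
In case (R) this applies to $v=u_q$, by Lemma \ref{high} and $|q+\psi|\ge|\psi|$.

In case (I) we may assume $d>0$. Let $v_0(y)=\delta e^{-y}\one_{\{y\ge0\}}$ and $v=u_q-v_0$. Since $\psi(\lambda)\sim-id\lambda$ as $|\lambda|\to\infty$ and $\widehat{v_0}(\lambda)=\delta/(1-i\lambda)$, we have $\lambda\widehat v(\lambda)\to0$. By Parseval's identity,
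\[
|v(0+)-v(0-)|=\lim_{\eps\to0}\Big|\int v(\eps y)\,ye^{-y^2/2}dy\Big|\le C\lim_{\eps\to0}\int|\lambda\widehat v(\lambda)|\,\eps e^{-\eps^2\lambda^2/2}d\lambda=0.
\]
So $u_q$ has a jump of size $\delta$ at $0$, the function $v$ is continuous, and the first paragraph applies to $v$. The partial Fourier integrals of $v_0$ converge to $v_0(y)$ for $y\ne0$, and to $v_0(0)-\delta/2$ at $0$. Adding the two limits gives the result.
\end{proof}

\begin{proof}[Proof of the existence of $h$, and of (i) and (ii) in Theorem \ref{main}]
For $z\in\mathbb C$ we have $\Re((1-e^{i\lambda x})z)=(1-\cos\lambda x)\Re z+\sin(\lambda x)\Im z$. So Lemma \ref{low} gives the absolute convergence on $(0,N)$. Put $z_q=\frac1{q+\psi}-\frac1\psi$. Then
\[
|z_q|\le\frac1{|\psi|}\wedge\frac q{|\psi|^2},\qquad|\Im z_q|=|\Im\psi|\Big(\frac1{|\psi|^2}-\frac1{|q+\psi|^2}\Big)\le\Big|\Im\frac1\psi\Big|,
\]
and
\[
\int_0^\infty\big|\Re\big((1-e^{i\lambda x})z_q\big)\big|d\lambda\le x^2\int_0^1\lambda^2|z_q|\,d\lambda+|x|\int_0^1\lambda|\Im z_q|\,d\lambda+2q\int_1^\infty\frac{d\lambda}{|\psi|^2}.
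\]
By Lemma \ref{low}, \eqref{tails} and dominated convergence, the right side is finite and tends to $0$ as $q\to0$, locally uniformly in $x$. Together with Lemma \ref{inversion}, this shows that the limit in \eqref{fourier} exists and that $h_q\to h$ locally uniformly. The continuity properties are inherited from $u_q$.

The strong Markov property at $T_y$ gives
\begin{equation}\label{super}
\E_{x+y}(e^{-qT_0})\ge\E_x(e^{-qT_0})\,\E_y(e^{-qT_0}).
\end{equation}
Since $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$, each $h_q$ is subadditive, as observed in \cite{Panti}. Hence so is $h$.
\end{proof}

Letting $q\to0$ in \eqref{hq}, we also obtain
\begin{equation}\label{never}
\PP_x(T_0=\infty)=\kappa h(x).
\end{equation}

\subsection{The excursion length and an auxiliary function}

\begin{proof}[Proof of Proposition \ref{universal}]
The resolvent equation $u_r-u_q=(q-r)\,u_q*u_r$ holds at every point, by one-sided continuity, and $\|u_r-u_q\|_1=|1/r-1/q|$. By \eqref{hit} and \eqref{super}, $u_q(x)^2\le u_q(0)u_q(2x)$. Using the Cauchy--Schwarz inequality, we obtain
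\[
-\frac d{dq}u_q(0)=\int u_q(x)u_q(-x)dx\le\int u_q(x)^2dx\le u_q(0)\int u_q(2x)dx=\frac{u_q(0)}{2q}.
\]
This is the first claim. In terms of $\Phi(q)=1/u_q(0)=n(1-e^{-q\zeta})$ it reads
\[
n(q\zeta e^{-q\zeta},\zeta<\infty)=q\Phi'(q)\le\Phi(q)/2.
\]
Since $1-e^{-y}\le(e-1)ye^{-y}$ for $y\in[0,1]$,
\[
(1-e^{-1})\,\nb(1/q)\le\Phi(q)\le\frac{e-1}2\,\Phi(q)+\nb(1/q).
\]
As $1-e^{-1}>1/2$ and $(3-e)/2>1/8$, the first part of \eqref{doubling} follows. Finally, $\nb(s)\le2\Phi(1/s)\le2\sqrt{t/s}\,\Phi(1/t)\le16\sqrt{t/s}\,\nb(t)$.
\end{proof}

Following \cite{Panti}, we use $S(x)=h(x)+h(-x)$ as a dominating function. It is even and subadditive, and \eqref{fourier} gives
\begin{equation}\label{S}
S(x)=\delta+\frac2\pi\int_0^\infty(1-\cos\lambda x)\Re\frac1{\psi(\lambda)}\,d\lambda,\qquad x\ne0.
\end{equation}

\begin{lemma}\label{dom}
\begin{enumerate}
\item[(i)] We have $S(x)>0$ for $x\ne0$, and $\PP_x(T_0>t)\le S(x)\nb(t)$ for all $x\in\R$, $t>0$. In particular $h_q\le S$.
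\item[(ii)] We have $\E_x(S(X_t))\le S(x)+C(1+t)$. In particular $U_1S<\infty$ everywhere.
\item[(iii)] If $\E(X_1^2)=\infty$, then $S(x)=o(|x|)$ as $|x|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\ne0$. By \eqref{hit} and \eqref{norm},
\[
\E\Big(\int_{[0,T_x)}e^{-qt}dL_t\Big)=u_q(0)-\frac{u_q(x)u_q(-x)}{u_q(0)}\le h_q(x)+h_q(-x).
\]
Hence $\E(L_{T_x})\le S(x)$. Let $A_x$ be the set of excursions which visit $x$ or have infinite length. Then $L_{T_x}$ is the local time at the start of the first excursion in $A_x$, and it is a.s.\ positive. In case (R) it is exponential with parameter $n(A_x)$. In case (I) it is $\delta$ times a geometric variable with success probability $\delta\,n(A_x)$. In both cases $0<1/n(A_x)\le S(x)$. By the strong Markov property of $n$,
\[
\nb(t)\ge n(T_x<\zeta)\,\PP_x(T_0>t)+n(T_x=\zeta=\infty)\ge n(A_x)\,\PP_x(T_0>t).
\]
This gives the bound on $\PP_x(T_0>t)$, and $h_q\le S$ follows from \eqref{hq}.

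(ii) By subadditivity we may take $x=0$. Use \eqref{S}, \eqref{tails} and $\E(1-\cos\lambda X_t)\le2\wedge t|\psi(\lambda)|$.

(iii) By Fatou's lemma, $\Re\psi(\lambda)/\lambda^2\to\infty$ as $\lambda\to0$. So, for any $\eps>0$, we have $\Re(1/\psi)\le\eps/\lambda^2$ near $0$. Then \eqref{S} and \eqref{tails} give $S(x)\le\eps|x|+O(1)$.
\end{proof}

\begin{lemma}\label{long}
Suppose that $X$ is not a pure drift, and let $M>0$. As $t\to\infty$,
\[
\eps_M(t):=\sup_{y\in\R}\PP_y(X_v=0\text{ for some }v\in[t,t+M])\longrightarrow0.
\]
Furthermore, $\nb(t+M)\sim\nb(t)$, and $\PP_x(t<T_0\le t+M)=o(\nb(t))$ for every $x$.
\end{lemma}

\begin{proof}
Choose $R$ with $\PP(\sup_{v\le M}|X_v|\le R)\ge1/2$. By the strong Markov property, $\eps_M(t)\le2\sup_y\PP_y(|X_{t+M}|\le R)$. This tends to $0$, because the concentration function of a sum of i.i.d.\ nondegenerate variables does \cite[Chapter III]{Petrov}. The Markov property at $t/2$ and Lemma \ref{dom}(i) give
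\[
n(t<\zeta\le t+M)\le\nb(t/2)\eps_M(t/2),\qquad\PP_x(t<T_0\le t+M)\le S(x)\nb(t/2)\eps_M(t/2).
\]
Both bounds are $o(\nb(t))$, by \eqref{doubling}.
\end{proof}

\subsection{The density of the local time}

This subsection is needed only for Theorem \ref{penal}. We assume in it that $X$ is recurrent and that case (R) holds. The inverse local time $\eta$ is then an unkilled subordinator with no drift and L\'evy measure $n(\zeta\in\cdot)$. It passes a given level $t>0$ by a jump, almost surely \cite[Proposition III.2 and Theorem III.4]{Bertoin}. By the compensation formula, $L_t$ has under $\PP$ the density
\begin{equation}\label{density}
p_t(\ell)=\E\big(\nb(t-\eta_\ell),\ \eta_\ell<t\big),\qquad\ell>0.
\end{equation}

\begin{lemma}\label{densbound}
There is an absolute constant $C$ such that $p_t(\ell)\le C\min(1/\ell,\nb(t))$ for all $t,\ell>0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Fix $\ell$, and put $\mu=\ell\,n(\zeta\in\cdot)$, $G(s)=\ell\,\nb(s)$ and
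\[
\vartheta_s(\xi)=\int_{(s,\infty)}(1-\cos\xi y)\,\mu(dy),\qquad J(s)=\sup_I\frac1{|I|}\int_Ie^{-\vartheta_s(\xi)}d\xi,
\]
where $I$ runs over the intervals of length $1/s$. Esseen's inequality \cite[Chapter III]{Petrov} gives
\begin{equation}\label{esseen}
\sup_a\PP(a\le\eta_\ell\le a+s)\le Cs\int_0^{1/s}|\E(e^{i\xi\eta_\ell})|d\xi\le CJ(s).
\end{equation}

We claim that if $K:=G(s)\ge1$, then there is $s'>0$ such that
\begin{equation}\label{rec}
G(s')\ge K^{3/4}/64,\qquad J(s)\le CK^{-1/2}J(s').
\end{equation}
Let $s_1=\inf\{v:G(v)\le K/2\}$. Then $s<s_1<\infty$, $G(s_1/2)>K/2$ and $K/2\le\mu((s,s_1])\le K$. Let $s'$ be an integer multiple of $s$ in $[\sqrt Ks_1,2\sqrt Ks_1]$. The bound on $G(s')$ follows from \eqref{doubling}.

Define $\rho\ge0$ by $\rho(\xi)^2=\int_{(s,s_1]}(1-\cos\xi y)\mu(dy)$. This function is subadditive, $\rho(\xi)\le1$ for $|\xi|\le1/s'$, and $\vartheta_s\ge\rho^2+\vartheta_{s'}$. Averaging $\rho^2$ over $[0,1/s]$ gives $\rho^*(1/s)^2\ge(1-\sin1)K/2$. Cut an interval $I$ of length $1/s$ into intervals of length $1/s'$. On each of them $\rho$ varies by at most $1$, so that $\sup e^{-\rho^2}\le e\inf e^{-\rho^2/2}$ there. Summing over the pieces and using \eqref{level1},
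\begin{align*}
\int_Ie^{-\vartheta_s}&\le eJ(s')\int_Ie^{-\rho^2/2}\\
&=eJ(s')\int_0^\infty\eps e^{-\eps^2/2}\,|I\cap\{\rho\le\eps\}|\,d\eps\le C|I|K^{-1/2}J(s').
\end{align*}
This proves \eqref{rec}.

We always have $J\le1$. By \eqref{rec}, if $J(s)\le CG(s)^{-\beta}$ for all $s$, with $\beta\ge0$, then the same holds with exponent $\frac12+\frac34\beta$ and a new constant. Starting from $\beta=0$ we reach $1/2$, $7/8$ and $37/32$. Thus $J(s)\le CG(s)^{-37/32}$.

For $v>0$, the set $\{s>0:G(s)>v\}$ is an interval $(0,s_v)$. Applying \eqref{esseen} with $s\uparrow s_v$ gives $\PP(0<t-\eta_\ell<s_v)\le Cv^{-37/32}$. Therefore
\[
\ell\,p_t(\ell)=\int_0^\infty\PP(0<t-\eta_\ell<s_v)\,dv\le\int_0^\infty\big(1\wedge Cv^{-37/32}\big)dv\le C.
\]
For the other bound, split \eqref{density} according to whether $\eta_\ell\le t/2$. The Mecke formula for the jumps of $\eta$ states that $\E(\eta_\ell F(\eta_\ell))=\int y\,\E(F(\eta_\ell+y))\mu(dy)$ for $F\ge0$. Hence
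\begin{align*}
p_t(\ell)&\le\nb(t/2)+\frac2t\,\E\big(\eta_\ell\,\nb(t-\eta_\ell),\ \eta_\ell<t\big)\\
&=\nb(t/2)+\frac2t\int_{(0,t)}y\,\ell\,p_{t-y}(\ell)\,n(\zeta\in dy)\le\nb(t/2)+\frac Ct\int_0^t\nb(s)ds.
\end{align*}
By \eqref{doubling}, the right side is at most $C\nb(t)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of (iii) in Theorem \ref{main}]
With Lemma \ref{dom} at hand, we can argue as in \cite{CD,Panti}. Proposition \ref{universal} gives $qu_q(0)\to0$ as $q\to0$. By \eqref{hq} and the Markov property,
\begin{align*}
0\le h_q(x)-P^0_th_q(x)&=u_q(0)\,\PP_x(T_0-t\le\ee_q<T_0)\le qu_q(0)\,t,\\
0\le1-n(h_q(X_t),t<\zeta)&=u_q(0)\,n(\zeta-t\le\ee_q<\zeta)\le qu_q(0)\,n(t\wedge\zeta).
\end{align*}
Since $h_q\le S$ and $\E_x(S(X_t))<\infty$, the first line gives $P^0_th=h$ by dominated convergence. By \eqref{split} and $U_1S(0)<\infty$, we have $n(S(X_t),t<\zeta)<\infty$ for almost every $t$. For these $t$ the second line gives $n(h(X_t),t<\zeta)=1$. This quantity does not depend on $t$, by the invariance of $h$ and the Markov property of $n$.
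\end{proof}

The next proof follows the general plan used for random walks in \cite{KS} and \cite[Section 32]{Spitzer}. A Tauberian theorem is used when the variance is finite, and subsequential limits are identified when it is infinite.

\begin{proof}[Proof of (iv) in Theorem \ref{main}]
If $\kappa>0$, the claim follows from \eqref{never}. We therefore assume that $X$ is recurrent. Then $T_0<\infty$ a.s.\ under every $\PP_x$.

\emph{Finite variance.} Let $m^2=\E(X_1^2)<\infty$. By recurrence $\E(X_1)=0$, so $\psi(\lambda)\sim m^2\lambda^2/2$ as $\lambda\to0$. Choose $\lambda_0>0$ such that $\Re\psi(\lambda)\ge m^2\lambda^2/4$ on $[0,\lambda_0]$. In the formula for $u_q(0)$ given by Lemma \ref{inversion}, the integral over $[\lambda_0,\infty)$ stays bounded as $q\to0$, by \eqref{tails}. On $[0,\lambda_0]$, the substitution $\lambda=\sqrt q\,\xi$ and dominated convergence give
\begin{equation}\label{finvar}
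u_q(0)\sim\frac1{m\sqrt{2q}},\qquad q\to0.
\end{equation}
Thus the nonincreasing function $\nb(t)+\PP_x(T_0>t)$ has Laplace transform
\[
\frac{1+h_q(x)}{qu_q(0)}\sim(1+h(x))\,m\sqrt{2/q}.
\]
By Karamata's Tauberian theorem and the monotone density theorem, this function is equivalent to $(1+h(x))\,m\sqrt{2/(\pi t)}$. Comparing with the case $x=0$ proves (iv).

\emph{Infinite variance.} Put $\gamma_t(x)=\PP_x(T_0>t)/\nb(t)$, so that $0\le\gamma_t\le S$. By \eqref{split} and the Markov property,
\[
U_1\gamma_t(x)=\int_0^\infty e^{-s}\frac{\PP_x(T_0>t+s)}{\nb(t)}\,ds+u_1(-x)\int_0^\infty e^{-s}\frac{\nb(t+s)}{\nb(t)}\,ds.
\]
Lemma \ref{long} and dominated convergence then give
\begin{equation}\label{poisson}
\lim_{t\to\infty}\big(U_1\gamma_t(x)-\gamma_t(x)\big)=u_1(-x),\qquad x\in\R.
\end{equation}
Any sequence of times tending to infinity has a subsequence $(t_k)$ along which $\gamma_{t_k}/S$ converges weakly-$*$ in $L^\infty(\R)$. Since $S(\cdot)u_1(\cdot-x)$ is integrable, $U_1\gamma_{t_k}(x)$ converges for every $x$. By \eqref{poisson}, $\gamma_{t_k}$ converges at every point to a function $\gamma$, which satisfies
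\[
0\le\gamma\le S,\qquad U_1\gamma=\gamma+u_1(-\,\cdot).
\]
It suffices to prove that $\gamma=h$.

We first check that $\gamma$ is subadditive. Under $\PP_{x+y}$ we have $T_0\le T'+T''$, where $T'=T_y$ and $T''=T_0\circ\theta_{T_y}$. These two times are independent, and have the laws of $T_0$ under $\PP_x$ and $\PP_y$ respectively. For $M>0$, the event $\{T'+T''>t\}$ is contained in
\begin{equation}\label{union}
\{T'>t-M\}\cup\{T''>t-M\}\cup\{T'>t/2,\,T''>M\}\cup\{T''>t/2,\,T'>M\}.
\end{equation}
Take probabilities, divide by $\nb(t)$ and let $t=t_k\to\infty$. By Lemmas \ref{dom} and \ref{long} and by \eqref{doubling},
\[
\gamma(x+y)\le\gamma(x)+\gamma(y)+CS(x)\PP_y(T_0>M)+CS(y)\PP_x(T_0>M).
\]
Letting $M\to\infty$ gives the subadditivity.

By \eqref{split} and part (iii), we also have $U_1h=h+u_1(-\,\cdot)$. So $w=\gamma-h$ satisfies $|w|\le S$, $w(0)=0$ and $U_1w=w$. Fix $y$ and put $w_y=w(\cdot+y)-w$. As $\gamma$ and $h$ are subadditive, $|w_y|\le2S(y)$. Moreover $w_y(x)=\int w_y(x+z)u_1(z)dz$, so $w_y$ is continuous. Since $u_1$ is a probability density, the Choquet--Deny theorem \cite{ChD} states that the bounded continuous solutions of this equation are constant. Hence $w(x+y)=w(x)+w(y)$ for all $x,y$. By Lemma \ref{dom}(iii),
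\[
|w(x)|=\frac{|w(jx)|}j\le\frac{S(jx)}j\longrightarrow0,\qquad j\to\infty.
\]
Thus $\gamma=h$.
\end{proof}

In the next two proofs we use some facts from \cite[Chapter VII]{Bertoin}. Suppose that $X$ has no positive jumps and $\E(X_1)=0$. Then $\tau_a=\inf\{t:X_t>a\}$, $a\ge0$, is a subordinator under $\PP$. Its Laplace exponent $\varphi$ is the inverse of $\lambda\mapsto\log\E(e^{\lambda X_1})$, so $\varphi(0)=0$ and $\varphi'(0+)=\infty$. For $x<0$, the law of $T_0$ under $\PP_x$ is that of $\tau_{|x|}$. Finally, $\overline X_{\ee_1}=\sup_{v\le\ee_1}X_v$ is exponential with parameter $\varphi(1)$.

\begin{proof}[Proof of Proposition \ref{zeros}]
Suppose that $h(x)=0$ for some $x<0$. By Theorem \ref{main}(ii), the set $Z=\{h=0\}$ is a closed additive semigroup. If it contained a positive number it would be a group, which is impossible because $S>0$ off the origin. So $Z\subset(-\infty,0]$.

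Let $z\in Z\setminus\{0\}$. By the invariance of $h$ and right-continuity, $X_t\in Z$ for all $t\le T_0$, $\PP_z$-a.s. As $U_1$ has a density, $Z$ has positive Lebesgue measure. Also, by the compensation formula,
\[
\E_z\Big(\int_0^{T_0}\Pi(Z^c-X_t)\,dt\Big)=0.
\]
Since $Z^c$ is open and $X_t\to z$ as $t\to0$, this forces $z+a\in Z$ for every $a$ in the support of $\Pi$. If some such $a$ were positive, we could start from $z\in Z\setminus a\mathbb Z$ and obtain $z+ja\in Z$ for all $j\ge1$, a contradiction. Hence $X$ has no positive jumps. By \eqref{never}, $\PP_x(T_0<\infty)=1$. This excludes $\E(X_1)<0$, for which the overall supremum is zero or exponentially distributed.

Conversely, let $X$ have no positive jumps and let $x<0$. If $\E(X_1)>0$, then $\kappa>0$ and $\PP_x(T_0=\infty)=0$, so $h(x)=0$. If $\E(X_1)=0$, then $h_q(x)=u_q(0)(1-e^{-|x|\varphi(q)})$. Hence $h(x)=c|x|$ with $c=\lim_{q\to0}u_q(0)\varphi(q)$. For infinite variance, $c=0$ by Lemma \ref{dom}(iii). For finite variance $m^2$, we have $\varphi(q)\sim\sqrt{2q}/m$, and \eqref{finvar} gives $c=1/m^2>0$.
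\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
We use Scheff\'e's lemma in the following form. If $f_t$ and $f$ are probability densities and $\liminf f_t\ge f$, then $\int|f_t-f|=2\int(f-f_t)^+\to0$.

For $t>s$, the density of $\PP_x(\,\cdot\mid T_0>t)$ with respect to $\PP_x$ on $\F_s$ is
\begin{equation}\label{RN}
\one_{\{s<T_0\}}\frac{\PP_{X_s}(T_0>t-s)}{\PP_x(T_0>t)}\ge\one_{\{s<T_0\}}\frac{\PP_{X_s}(T_0>t)}{\PP_x(T_0>t)}.
\end{equation}
If $h(x)>0$, parts (iii) and (iv) of Theorem \ref{main} show that the right side converges to the probability density $\one_{\{s<T_0\}}h(X_s)/h(x)$. This proves (i) in that case. The same argument under $n$ proves the first assertion of (ii).

Summing over excursions, for $\Lambda\in\F_s$ we have
\begin{align*}
\PP(X\circ\theta_{g_t}\in\Lambda,\ t-g_t>s)&=\int_{[0,t-s)}n(\Lambda,\zeta>t-v)\,\E(dL_v)\\
&=\int_{(s,t]}n(\Lambda\mid\zeta>a)\,\PP(t-g_t\in da).
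\end{align*}
Now $t-g_t\to\infty$ in probability, by Lemma \ref{long} or, for a pure drift, because $g_t=0$. The second assertion of (ii) therefore follows from the first.

It remains to prove (i) when $X$ is recurrent and $h(x)=0$. By symmetry, let $x<0$. Then $X$ has no positive jumps, zero mean and infinite variance. We adapt the use of Fatou's lemma made by Bertoin and Doney \cite{BD} for random walks conditioned to stay nonnegative. Let $\overline\nu$ be the tail of the L\'evy measure of $\tau$. It is everywhere positive, since $\E(\tau_1)=\infty$. Put $F_t(a)=\PP(\tau_a>t)$. In view of \eqref{RN}, it suffices to show that
\begin{equation}\label{ladder}
\lim_{t\to\infty}F_t(a)/\overline\nu(t)=a,\qquad a>0.
\end{equation}
We have
\begin{equation}\label{Fbounds}
F_t(a)\ge1-e^{-a\overline\nu(t)},\qquad F_t(a+a')\ge F_t(a)+(1-F_t(a))F_t(a').
\end{equation}
The first inequality gives the lower bound in \eqref{ladder}.

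Let $R=\overline X_{\ee_1}-X_{\ee_1}$. It has mean $1/\varphi(1)$, and it is unbounded because $X$ has negative jumps. By the Markov property, $\E(F_t(R))$ is the probability that $\tau_a>\ee_1+t$ for $a=\overline X_{\ee_1}$. On that event, $\tau_{a-}\le\ee_1$ and $\tau_a-\tau_{a-}>t$. The compensation formula therefore gives
\begin{equation}\label{FR}
\E(F_t(R))\le\E\Big(\sum_{a\ge0}e^{-\tau_{a-}}\one_{\{\tau_a-\tau_{a-}>t\}}\Big)=\frac{\overline\nu(t)}{\varphi(1)}=\overline\nu(t)\,\E(R).
\end{equation}
Suppose that $F_{t_k}(a)/\overline\nu(t_k)\ge a+\eps$ for some $a,\eps>0$ and $t_k\to\infty$. Then \eqref{Fbounds} gives $\liminf_kF_{t_k}(c)/\overline\nu(t_k)\ge c+\eps\one_{\{c\ge a\}}$ for all $c\ge0$. Fatou's lemma and \eqref{FR} yield $\E(R)+\eps\PP(R\ge a)\le\E(R)$, which is false. This proves \eqref{ladder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{penal}]
Suppose first that $f$ is bounded and vanishes outside $[0,A]$, and put $\Gamma(t)=\E(f(L_t))$. By \eqref{doubling}, Lemma \ref{long} and the inclusion \eqref{union}, the law $n(\zeta\in\cdot\mid\zeta>1)$ is subexponential. By the theorem of Embrechts, Goldie and Veraverbeke \cite{EGV}, the tail of $\eta_A$ is then equivalent to the tail of its L\'evy measure. Thus
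\[
\int_0^Ap_t(\ell)\,d\ell=\PP(\eta_A\ge t)\sim A\,\nb(t).
\]
On the other hand, $p_t(\ell)/\nb(t)\ge\PP(\eta_\ell<t)\to1$. By Scheff\'e's lemma, $p_t/\nb(t)\to1$ in $L^1(0,A)$. Hence $\Gamma(t)/\nb(t)\to\int f$. Also $\Gamma\le C(1\wedge\nb)$, by Lemma \ref{densbound}.

For $y\in\R$, the strong Markov property gives
\begin{equation}\label{fromy}
\E_y(f(L_t))=f(0)\PP_y(T_0>t)+\E_y(\Gamma(t-T_0),\,T_0\le t).
\end{equation}
Divide the last term by $\nb(t)$ and split it into three parts. The part on $\{T_0\le t/2\}$ tends to $\int f$, by Lemma \ref{long}, \eqref{doubling} and dominated convergence. The part on $\{t/2<T_0\le t-M\}$ is at most $C\nb(M)S(y)$, which is small for large $M$ because $\kappa=0$. The part on $\{t-M<T_0\le t\}$ tends to $0$, by Lemma \ref{long}. With Theorem \ref{main}(iv), we conclude that
\[
\lim_{t\to\infty}\frac{\E_y(f(L_t))}{\nb(t)}=f(0)h(y)+\int_0^\infty f(\ell)\,d\ell.
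\]
Splitting only at $t/2$ shows that the ratio is at most $C(1+S(y))$, where $C$ depends only on $A$ and $\sup f$. Apply these two facts to the shifts of $f$. The Markov property at time $s$, the relation $\nb(t-s)\sim\nb(t)$ and Lemma \ref{dom}(ii) then give the stated convergence, almost surely and in $L^1(\PP_x)$.

For general $f$, let $f_k=(f\wedge k)\one_{[0,k]}$ and $r_k=f-f_k$. We claim that for all large $k$,
\begin{equation}\label{rest}
\E_x(r_k(L_t))\le C\|r_k\|_1\,\nb(t),\qquad t>0,
\end{equation}
with $C$ independent of $k$ and $t$. For $x=0$ this follows from Lemma \ref{densbound}. For $x\ne0$ and large $k$, the function $r_k$ vanishes on a fixed interval $[0,\ell_0]$. Lemma \ref{densbound} then gives $\E(r_k(L_t))\le C\|r_k\|_1\min(1/\ell_0,\nb(t))$. Inserting this in \eqref{fromy} and splitting at $T_0=t/2$ proves \eqref{rest}.

By the first part and \eqref{rest}, $\E_x(M^{f_j}_s-M^{f_k}_s)\le C\|r_k\|_1$ for $j\ge k$. Letting $j\to\infty$ gives $\E_x(M^f_s-M^{f_k}_s)\le C\|r_k\|_1$. Therefore
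\[
\limsup_{t\to\infty}\E_x\Big|\frac{\E_x(f(L_t)\mid\F_s)}{\nb(t)}-M^f_s\Big|\le2C\|r_k\|_1,
\]
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

\section{Two examples}

The first example lies outside \eqref{A}. It shows that \eqref{fourier} must in general be read as an improper integral, even when $0$ is regular for itself.

\begin{example}
Let $X$ have zero mean, no Gaussian part, and L\'evy measure
\[
\Pi(dx)=\big(c_+\one_{(0,1)}(x)+c_-\one_{(-1,0)}(x)\big)x^{-2}dx,\qquad c_+,c_-\ge0,\quad c_+\ne c_-.
\]
As $\lambda\to\infty$,
\[
\Re\psi(\lambda)\sim\frac\pi2(c_++c_-)\lambda,\qquad\Im\psi(\lambda)\sim(c_+-c_-)\lambda\log\lambda.
\]
Hence $\Re(1/\psi)$ is of order $1/(\lambda\log^2\lambda)$. So \textbf{H} holds, we are in case (R), and $X$ is recurrent. Theorems \ref{main}, \ref{cond} and \ref{penal} all apply. On the other hand, $|\Im(1/\psi)|$ is of order $1/(\lambda\log\lambda)$. Thus \eqref{A} and both integrability conditions of \cite{Panti} fail, and there is no $x\ne0$ for which the integral in \eqref{fourier} converges absolutely on $(0,\infty)$.
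\end{example}

The second example shows that Theorem \ref{cond} does not extend to case (b) of Proposition \ref{zeros}. The cause is the familiar one for heavy-tailed walks conditioned against their drift (see \cite{BD}): the conditioning can be achieved by one large early jump.

\begin{example}\label{nontight}
Let $X$ have no positive jumps and $\log\E(e^{\lambda X_1})=\lambda+\lambda^\alpha$ for $\lambda\ge0$, where $1<\alpha<2$. Let $x<0$. Then $\E_x(e^{-qT_0})=e^{-|x|\varphi(q)}$, where $\varphi(q)+\varphi(q)^\alpha=q$. In particular $\E_x(T_0)=|x|$ and $0\le q-\varphi(q)\le q^\alpha$. Hence
\[
e^{-1}\PP_x(T_0>1/q)\le\E_x(e^{-qT_0}-1+qT_0)\le|x|q^\alpha+x^2q^2/2,
\]
so $\PP_x(T_0>t)=O(t^{-\alpha})$.

The probability of exactly one jump below $-3t$ during $[0,1]$ is of order $t^{-\alpha}$. Independently of such jumps, the process with those jumps removed stays negative during $[0,1]$ with probability tending to $\PP_x(T_0>1)>0$. When both events occur, $T_0>1$ and $X_1<-3t$. By the law of large numbers, the process then avoids zero up to time $t$ with probability tending to $1$. Therefore
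\[
\liminf_{t\to\infty}\PP_x(X_1<-3t\mid T_0>t)>0.
\]
The conditional laws of $X_1$ are thus not tight, and they do not converge to a probability measure on $\R$ along any sequence $t_k\to\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} C. Berg and G. Forst. \emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.

\bibitem{Bertoin} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BD} J. Bertoin and R. A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22 (1994), 2152--2167.

\bibitem{Bretagnolle} J. Bretagnolle. R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants. In \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, Springer, 1971.

\bibitem{CD} L. Chaumont and R. A. Doney. On L\'evy processes conditioned to stay positive. \emph{Electron. J. Probab.} 10 (2005), 948--961.

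\bibitem{ChD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{EGV} P. Embrechts, C. M. Goldie and N. Veraverbeke. Subexponentiality and infinite divisibility. \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 335--347.

\bibitem{GLM} T. Grzywny, {\L}. Le\.zaj and M. Mi\'sta. Hitting probabilities for L\'evy processes on the real line. arXiv:1911.05149.

\bibitem{GR} T. Grzywny and M. Ryznar. Hitting times of points and intervals for symmetric L\'evy processes. arXiv:1501.04639.

\bibitem{Halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{IR} K. Iba and V. Rivero. A Tanaka-type formula for compact sets and equilibrium measures of L\'evy processes. arXiv:2606.17472.

\bibitem{Kesten} H. Kesten. Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} 93 (1969).

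\bibitem{KS} H. Kesten and F. Spitzer. Ratio theorems for random walks I. \emph{J. Analyse Math.} 11 (1963), 285--322.

\bibitem{Panti} H. Pant\'i. On L\'evy processes conditioned to avoid zero. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 14 (2017). arXiv:1304.3191.

\bibitem{Petrov} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pruitt} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{RVY} B. Roynette, P. Vallois and M. Yor. Limiting laws associated with Brownian motion perturbed by its maximum, minimum and local time, II. \emph{Studia Sci. Math. Hungar.} 43 (2006), 295--360.

\bibitem{SY} P. Salminen and M. Yor. Tanaka formula for symmetric L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XL}, Lecture Notes in Math. 1899, Springer, 2007.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

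\bibitem{Spitzer} F. Spitzer. \emph{Principles of Random Walk}. Van Nostrand, 1964.

\bibitem{Takeda} S. Takeda. Sample path behaviors of L\'evy processes conditioned to avoid zero. arXiv:2211.12863.

\bibitem{TY} S. Takeda and K. Yano. Local time penalizations with various clocks for L\'evy processes. \emph{Electron. J. Probab.} 28 (2023). arXiv:2203.08428.

\bibitem{Tsukada} H. Tsukada. A potential theoretic approach to Tanaka formula for asymmetric L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XLIX}, Lecture Notes in Math. 2215, Springer, 2018. arXiv:1609.00082.

\bibitem{Yano10} K. Yano. Excursions away from a regular point for one-dimensional symmetric L\'evy processes without Gaussian part. \emph{Potential Anal.} 32 (2010), 305--341.

\bibitem{Yano13} K. Yano. On harmonic function for the killed process upon hitting zero of asymmetric L\'evy processes. \emph{J. Math-for-Ind.} 5A (2013), 17--24.

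\bibitem{YYY} K. Yano, Y. Yano and M. Yor. Penalising symmetric stable L\'evy paths. \emph{J. Math. Soc. Japan} 61 (2009), 757--798.

\bibitem{Zhao} M. Zhao. On several properties of equilibrium measures for L\'evy processes. arXiv:2612.03179.

\end{thebibliography}

\end{document}
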